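\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The comparison formula for total mean curvatures]{A short proof of the comparison formula for total mean curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ghomi--Spruck formula which compares the total mean curvatures of nested $\C^{1,1}$ hypersurfaces in a Riemannian manifold. All orders are obtained at once by differentiating the linear equation $(I+t\nabla\nu)Y=\nu$, where $\nu$ is the unit normal of a family of level sets, and taking a trace. The argument needs no Newton operators, differential forms, or sums over permutations.
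\end{abstract}

\maketitle

\section{Introduction}

The total mean curvatures $\M_r(\G)$ of a hypersurface $\G$ in a Riemannian $n$-manifold $M$ are the coefficients of the polynomial $\int_\G\prod_i(1+t\kappa_i)$, where $\kappa_i$ are the principal curvatures of $\G$. For a convex hypersurface in Euclidean space, this is Steiner's polynomial for the area of the outer parallel hypersurface at distance $t$, and its coefficients grow under inclusion. In a curved space their behavior is governed by a comparison formula of Ghomi and Spruck \cite[Thm.~3.1]{GS23}, which extends their earlier result for Gauss--Kronecker curvature \cite[Thm.~4.7]{GS22}. The formula has led to a number of inequalities for convex hypersurfaces in Cartan--Hadamard manifolds \cite{GS23,GSt}.

This formula, Theorem \ref{thm:comparison} below, writes $\M_r(\G)-\M_r(\g)$ as an integral over the region between two nested hypersurfaces $\G$ and $\g$. We know of two earlier proofs. The original one rests on Reilly's formula \cite{Re} for the divergence of the Newton operators of a Hessian. Ghomi \cite{Gh} then found a quicker one, using moving frames and differential forms in the manner of Chern \cite{Ch} and Borb\'ely \cite{Bo}. Both fix $r$, and end by sorting the terms of an alternating sum over multi-indices into cases. Here we keep the polynomial intact. Its integrand is the determinant of $B=I+t\nabla\nu$, where $\nu$ is the unit normal of a family of level sets joining $\g$ to $\G$. The gain is that $B$ is \emph{invertible} for small $t$. Differentiating the equation $BY=\nu$ and taking a trace gives the divergence of $(\det B)Y$. In a principal frame $B$ is triangular, so $Y$ is found by inspection, and the theorem follows by comparing powers of $t$.

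The objects involved are not new. In Euclidean space our divergence identity, Lemma \ref{lem:div}, is a form of the Piola identity for the map $x\mapsto x+t\nu(x)$; see \cite{KS} for a version for maps between manifolds. The determinant $\det(I+t\nabla\nu)$ was used by Brito, Langevin and Rosenberg \cite{BLR} for foliations of spaces of constant curvature, and Andrzejewski and Walczak \cite{AW} obtained integral formulas for foliations of general closed manifolds by means of Newton operators. Moreover, the coefficient of $t^r$ in $(\det B)Y$ is the vector field used in \cite{GS23}, and is dual, up to sign, to the form used in \cite{Gh}. Our contribution is to compute with the sum of these fields, which removes the combinatorics. We use no result from the works just cited.

In Section \ref{sec:div} we prove the divergence identity and integrate it. Since the fields above are merely bounded when the level sets are only $\C^{1,1}$, we include there the mollification needed for that case. Theorem \ref{thm:comparison} is proved in Section \ref{sec:comparison}, and Section \ref{sec:applications} records two quick consequences.

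\section{A Divergence Identity}\label{sec:div}

Let $M$ be a Riemannian $n$-manifold with metric $\langle\cdot,\cdot\rangle$ and Levi-Civita connection $\nabla$. As in \cite{Gh}, we set
$$
R(X,Y)Z:=\nabla_Y\nabla_XZ-\nabla_X\nabla_YZ+\nabla_{[X,Y]}Z,
$$
and $R_{ijkl}:=\langle R(E_i,E_j)E_k,E_l\rangle$ in an orthonormal basis $E_i$. With this sign, $K_{ij}:=R_{ijij}$ is the sectional curvature. For a vector field $V$, let $A$ be the endomorphism $Z\mapsto\nabla_ZV$. If $V$ is smooth, then the definition of $R$ says that
\begin{equation}\label{eq:ricci}
(\nabla_YA)Z-(\nabla_ZA)Y=R(Z,Y)V.
\end{equation}
For a real parameter $t$, so small that $I+tA$ is invertible, put
$$
B:=I+tA,\qquad J:=\det B,\qquad Y:=B^{-1}V.
$$

\begin{lemma}\label{lem:div}
If $V$ is smooth, then
$$
\Div(JY)=\partial_tJ+tJ\tr\big(B^{-1}R(\,\cdot\,,Y)V\big).
$$
\end{lemma}

\begin{proof}
Differentiate $BY=V$ in a direction $Z$, and use \eqref{eq:ricci}:
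$$
B\nabla_ZY=AZ-t(\nabla_ZA)Y=AZ-(\nabla_YB)Z+tR(Z,Y)V.
$$
Multiply by $JB^{-1}$ and take the trace in $Z$:
$$
J\Div Y=J\tr(B^{-1}A)-J\tr(B^{-1}\nabla_YB)+tJ\tr\big(B^{-1}R(\,\cdot\,,Y)V\big).
$$
By Jacobi's formula for the derivative of a determinant, the first two terms on the right are $\partial_tJ$ and $-Y(J)$. Since $\Div(JY)=J\Div Y+Y(J)$, we are done.
\end{proof}

Next let $N\subset M$ be a compact region with $\C^1$ boundary and outward unit normal $\eta$. Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of a tangent space of $\partial N$, and compute determinants of $n$ vectors in the basis $\eta,e_1,\dots,e_{n-1}$. The vectors $Be_i=e_i+t\nabla_{e_i}V$ depend only on the restriction of $V$ to $\partial N$. So, by Rademacher's theorem, both integrands below are defined almost everywhere when $V$ is Lipschitz.

\begin{lemma}\label{lem:int}
If $V$ is a Lipschitz vector field on $N$, then for all small $t$,
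$$
\int_{\partial N}\det(V,Be_1,\dots,Be_{n-1})=\int_N\Big(\partial_tJ+tJ\tr\big(B^{-1}R(\,\cdot\,,Y)V\big)\Big).
$$
\end{lemma}

\begin{proof}
Since $V=BY$, the integrand on the left is $J\det(Y,e_1,\dots,e_{n-1})=\langle JY,\eta\rangle$. So for smooth $V$ the claim is Lemma \ref{lem:div} and the divergence theorem.

The general case follows by dominated convergence, once we find smooth fields $V_\epsilon\to V$, uniformly, whose derivatives are uniformly bounded and converge to those of $V$ almost everywhere in $N$, and also, in tangential directions, almost everywhere on $\partial N$. By a partition of unity, it suffices to approximate in this way a Lipschitz function $f$ supported in a chart where $N$ is given by $x_n\leq h(x')$. Here $x=(x',x_n)$, and $h$ is a $\C^1$ function on $\R^{n-1}$ with Lipschitz constant $L$. Extend $f$ above the graph of $h$ by $f(x',x_n):=g(x')$, where $g(x'):=f(x',h(x'))$, and set
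$$
f_\epsilon(x):=\int_{\R^n} f(x+\epsilon y)\,\rho(y)\,dy,
$$
where $\rho\geq0$ is smooth, has integral $1$, and is compactly supported in the cone $y_n>L|y'|$. For small $\epsilon$, the restriction of $f_\epsilon$ to $N$ is still supported in the chart. If $x$ is on the graph, then $x+\epsilon y$ is above it, so
$$
f_\epsilon\big(x',h(x')\big)=\int_{\R^n} g(x'+\epsilon y')\,\rho(y)\,dy.
$$
Thus $f_\epsilon$ is a mollification of $f$, and its restriction to $\partial N$ is a mollification of $g$. Hence $f_\epsilon\to f$ uniformly, the derivatives are uniformly bounded, and they converge as required at the Lebesgue points of $df$ and $dg$.
\end{proof}

\section{The Comparison Formula}\label{sec:comparison}

For $\kappa=(\kappa_1,\dots,\kappa_{n-1})$, the elementary symmetric functions $\sigma_r(\kappa)$ are defined by $\prod_i(1+t\kappa_i)=\sum_r\sigma_r(\kappa)t^r$; in particular $\sigma_n=0$. A \emph{domain} is a relatively compact open subset of $M$. If a closed $\C^{1,1}$ hypersurface $\G$ bounds a domain, its principal curvatures $\kappa_i$ are the eigenvalues of $Z\mapsto\nabla_Z\nu$ on $T\G$, where $\nu$ is the outward unit normal, and $\M_r(\G):=\int_\G\sigma_r(\kappa)$.

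The function $u$ in the next statement has no critical points, so its extreme values are its two boundary values, and these are distinct. We choose the sign of $u$ so that the larger one is taken on $\G$. This convention is implicit in \cite{GS23} and explicit in \cite{Gh}.

\begin{theorem}[Ghomi--Spruck]\label{thm:comparison}
Let $\Omega$ and $D$ be domains in a Riemannian $n$-manifold $M$, with $\cl(D)\subset\Omega$, bounded by closed $\C^{1,1}$ hypersurfaces $\G$ and $\g$. Let $u$ be a $\C^{1,1}$ function on $\cl(\Omega\setminus D)$ which has no critical points and is constant on each of $\G$ and $\g$. Write $E_1,\dots,E_{n-1}$ for orthonormal principal directions of the level sets of $u$, and $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ for their principal curvatures with respect to $E_n:=\nabla u/|\nabla u|$. Then, for $0\leq r\leq n-1$,
\begin{multline*}
\M_r(\G)-\M_r(\g)=(r+1)\int_{\Omega\setminus D}\sigma_{r+1}(\kappa)\\
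+\int_{\Omega\setminus D}\Big(-\sum\kappa_{i_1}\cdots\kappa_{i_{r-1}}K_{i_rn}
+\frac1{|\nabla u|}\sum\kappa_{i_1}\cdots\kappa_{i_{r-2}}|\nabla u|_{i_{r-1}}R_{i_ri_{r-1}i_rn}\Big).
\end{multline*}
Here $|\nabla u|_i:=\nabla_{E_i}|\nabla u|$. The indices $i_1,\dots,i_r\in\{1,\dots,n-1\}$ are distinct, with $i_1<\dots<i_{r-1}$ in the first sum and $i_1<\dots<i_{r-2}$ in the second. The first sum is empty for $r=0$, and the second for $r\leq1$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:int} to the Lipschitz field $V:=\nabla u/|\nabla u|$ on $N:=\cl(\Omega\setminus D)$. We have $V=\eta$ on $\G$ and $V=-\eta$ on $\g$. Taking the $e_i$ to be principal directions, we have $Be_i=(1+t\kappa_i)e_i$. So the boundary integral is
$$
\int_\G\prod_i(1+t\kappa_i)-\int_\g\prod_i(1+t\kappa_i)=\sum_r\big(\M_r(\G)-\M_r(\g)\big)t^r.
$$

Now take an interior point where $u$ is twice differentiable, and let $i,j,l$ range over $1,\dots,n-1$. Since $|V|=1$, the image of $A$ is orthogonal to $E_n=V$. By the symmetry of the Hessian of $u$,
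$$
a_i:=\langle AE_n,E_i\rangle=\frac{\langle\nabla_{E_n}\nabla u,E_i\rangle}{|\nabla u|}=\frac{\langle\nabla_{E_i}\nabla u,E_n\rangle}{|\nabla u|}=\frac{|\nabla u|_i}{|\nabla u|}.
$$
Thus $BE_i=(1+t\kappa_i)E_i$ and $BE_n=E_n+t\sum_ia_iE_i$, which gives
$$
J=\prod_l(1+t\kappa_l),\qquad Y=E_n-\sum_i\frac{ta_i}{1+t\kappa_i}E_i.
$$
The map $R(\,\cdot\,,Y)E_n$ takes its values in $E_n^\perp$, where $B$ is diagonal. Hence
\begin{align*}
\tr\big(B^{-1}R(\,\cdot\,,Y)V\big)
&=\sum_j\frac{\langle R(E_j,Y)E_n,E_j\rangle}{1+t\kappa_j}\\
&=-\sum_j\frac{K_{jn}}{1+t\kappa_j}+t\sum_{i\neq j}\frac{a_iR_{jijn}}{(1+t\kappa_i)(1+t\kappa_j)}.
\end{align*}
So Lemma \ref{lem:int} states that, for all small $t$,
\begin{multline*}
\sum_r\big(\M_r(\G)-\M_r(\g)\big)t^r=\int_{\Omega\setminus D}\Big(\sum_r(r+1)\sigma_{r+1}(\kappa)t^r\\
-t\sum_jK_{jn}\prod_{l\neq j}(1+t\kappa_l)+t^2\sum_{i\neq j}a_iR_{jijn}\prod_{l\neq i,j}(1+t\kappa_l)\Big).
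\end{multline*}
Both sides are polynomials in $t$. Equating the coefficients of $t^r$, with $j=i_r$ and $i=i_{r-1}$, gives the theorem.
\end{proof}

\section{Applications}\label{sec:applications}

We close with two known results, which also serve as checks on the signs above. The first is the inequality behind the monotonicity results in \cite[Sec.~4]{GS23}.

\begin{corollary}
In Theorem \ref{thm:comparison}, suppose that $M$ has sectional curvature at most $c\leq0$, that all $\kappa_i\geq0$, and that $r\geq1$. If $r=1$, or $|\nabla u|$ is constant on the level sets of $u$, or $M$ has constant curvature, then
$$
\M_r(\G)-\M_r(\g)\geq\int_{\Omega\setminus D}\big((r+1)\sigma_{r+1}(\kappa)-c(n-r)\sigma_{r-1}(\kappa)\big)\geq0.
$$
\end{corollary}

\begin{proof}
In each case the second sum in the theorem vanishes. In the first sum $K_{i_rn}\leq c$, and each monomial of $\sigma_{r-1}(\kappa)$ occurs $n-r$ times.
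\end{proof}

Lemma \ref{lem:int} does not require $V$ to be normal to a family of hypersurfaces. So it also yields the formula of Brito, Langevin and Rosenberg \cite{BLR}, for Lipschitz fields.

\begin{corollary}
Let $V$ be a Lipschitz unit vector field on a closed $n$-manifold $M$ of constant curvature $c$ and volume $|M|$. Then, for small $t$,
$$
F(t):=\int_M\det(I+t\nabla V)=(1+ct^2)^{(n-1)/2}\,|M|.
$$
\end{corollary}

\begin{proof}
Since $|V|=1$, we have $\langle BZ,V\rangle=\langle Z,V\rangle$ for all $Z$, and so $\langle B^{-1}Y,V\rangle=\langle Y,V\rangle=1$. Since $R(Z,Y)V=c(\langle Z,V\rangle Y-\langle Y,V\rangle Z)$, the trace in Lemma \ref{lem:int} equals $c(1-\tr B^{-1})=c(1-n+t\,\partial_tJ/J)$. With $N=M$ we obtain $(1+ct^2)F'=(n-1)ctF$, and $F(0)=|M|$.
\end{proof}

\end{document}
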